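\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qker}{\mathcal{Q}ker}

\title{A Jordan curve theorem for quasikernels in $\PD^3$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
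We give a short proof of the coarse fibring theorem of Heim and Thomas: a $\PD^3$ group with a nontrivial homogeneous quasimorphism whose quasikernel is coarsely connected is a torus or Klein-bottle bundle group, unless the quasikernel is coarsely a hyperbolic plane, and it is quasiisometric to a Riemannian $\R^3$ of bounded geometry. The proof rests on a Jordan curve theorem for the quasikernel, obtained by sweeping a cycle out to a cylinder, filling the cylinder by Poincar\'e duality, and slicing the filling. No coarse cohomology or Novikov homology is needed.
\end{abstract}

\maketitle

\section{Introduction}

Whether a $3$-manifold fibres over the circle can be read off from its fundamental group. For closed manifolds, the criterion of Stallings \cite{Sta} runs as follows.

\begin{theorem}[Stallings]
If $M$ is a closed, irreducible and aspherical $3$-manifold, then every epimorphism $\pi_1(M)\to\Z$ with finitely generated kernel comes from a fibration $M\to S^1$.
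\end{theorem}

Heim and Thomas \cite{HT} recently found a large-scale version of this statement. They replace the manifold by a Poincar\'e-duality group, and the epimorphism by a homogeneous quasimorphism $\phi$. The role of the kernel is then played by the \emph{quasikernel} $\qker(\phi)=\phi^{-1}([-2D,2D])$, where $D$ is the defect of $\phi$. The purpose of this article is to give a simpler proof of their main theorem.

\begin{thmx}[Heim--Thomas]\label{A}
Suppose that a $\PD^3$ group $G$ carries a nontrivial homogeneous quasimorphism $\phi$ with coarsely connected quasikernel. Then $\qker(\phi)$ is coarsely equivalent to $\HH^2$, or else $G$ is the fundamental group of a bundle over $S^1$ with fibre a torus or a Klein bottle. Moreover, $G$ is quasiisometric to $\R^3$ with a Riemannian metric of bounded geometry, and $G$ is finitely presented.
\end{thmx}

\emph{Bounded geometry} means that the metric is complete, that its sectional curvature is bounded on both sides, and that its injectivity radius is bounded away from zero.

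For homomorphisms the theorem is classical (see Theorem~\ref{classical}), so the issue is the case $D>0$. This case was first considered, for $3$-manifold groups, by Calegari \cite{Cal01}. The proof in \cite{HT} is set in Margolis's coarse cohomology \cite{Mar}. It establishes a coarse Shapiro lemma and a higher-dimensional form of the Sikorav-type theorem of Heuer--Kielak \cite{HeK}, and feeds them into Margolis's recognition theorem for coarse $\PD^2$ spaces. It then develops isoperimetric inequalities for resolutions over metric spaces, and identifies the quasikernel using an unpublished theorem of Kapovich--Kleiner \cite{KKb}.

We use none of these results. We make the quasikernel into a graph $X$, and prove a single property of this graph, which we call the \emph{Jordan property}. It says that every mod $2$ cycle in $X$, finite or infinite, divides $X$ into two sides and bounds near each of them; see Definition~\ref{jordan}.

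\begin{thmx}\label{B}
If $G$ and $\phi$ are as in Theorem~\ref{A} and $D>0$, then $X$ has the Jordan property.
\end{thmx}

The idea is that coarse connectedness lets us push a cycle $\gamma$ from one level of $\phi$ to the next, in both directions, so that it sweeps out an infinite cylinder. By duality the cylinder divides $G$ into two sides and bounds near each. Slicing at level zero gives the sides and the fillings of $\gamma$. Only edges are ever pushed, so no higher finiteness property of $X$ has to be established first.

\begin{thmx}\label{C}
A connected, coarsely homogeneous and non-amenable graph of bounded valence with the Jordan property is quasiisometric to $\HH^2$.
\end{thmx}

Here one parity argument is applied three times. It shows in turn that the graph has one end, that it is Gromov hyperbolic, and that its boundary is a circle. Standard criteria from metric geometry, stated in Subsection~\ref{coarse}, do the rest.

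Several of the ideas have earlier sources. Dualising a resolution that begins with the Cayley graph, and so converting non-amenability into a linear isoperimetric inequality, is the method of Kielak--Kropholler \cite{KiK}. Proposition~\ref{brouwer} is a form of the coarse separation theorems of Farb--Schwartz \cite{FS} and Kapovich--Kleiner \cite{KK05}. Pushing chains goes back to Sikorav \cite{Sik} and Bieri--Renz \cite{BR}, and slicing is a Mayer--Vietoris boundary map, as in Milnor's work on cyclic covers \cite{Mil}. The parity argument is the one behind Dunwoody's tracks \cite{Dun}. Theorem~\ref{C} is a relative of the planarity theorems in \cite{Bow,KKa,KKb} and of \cite[Theorem C]{HT}. Finally, the F\o lner sets of Section~\ref{amenability} and the manifold of Section~\ref{manifold} are essentially those of \cite{HT}, the latter inspired by \cite{Cal01}; there we only shorten the verifications.

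Section~\ref{prelim} fixes notation and states the published results that we quote. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{separation} and~\ref{plane}. In Section~\ref{amenability} we check that $X$ is non-amenable, and in Section~\ref{manifold} we build the Riemannian metric and deduce Theorem~\ref{A}. The other theorems of \cite{HT}, and its remark on coefficient rings other than $\Z$, are not treated here.

For hyperbolic groups, these quasimorphisms have lately been related to flows and boundary dynamics \cite{CL,CZ}, and a proof of Cannon's conjecture has been announced \cite{OAI}. Theorem~\ref{A} does not assume hyperbolicity, and our proof is independent of these works.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Graphs are simplicial and have edges of length $1$. A subset of a graph is a set of vertices. We write $N_r(A)$ for the closed $r$-neighbourhood of $A$, and $\delta A$ for the set of edges with exactly one endpoint in $A$. A finitely generated group is identified with one of its Cayley graphs; the left-invariant word metric is $d$, and $|g|=d(1,g)$.

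Let $Y$ be a connected graph of bounded valence. The simplices of the \emph{Rips complex} $P_r(Y)$ are the nonempty subsets of diameter at most $r$; we take $r$ to be a positive integer. \emph{Chains have coefficients in $\F=\Z/2$ and may be infinite.} An $n$-chain is thus any set of $n$-simplices, and its boundary is defined because $P_r(Y)$ is locally finite. When we measure distance to a chain, or say that a chain lies in a set, we refer to its vertices. A finite-to-one simplicial map induces a chain map, under which collapsed simplices go to zero.

\subsection{Coarse geometry}\label{coarse}
A map $f$ of metric spaces is a \emph{coarse embedding} if a bound on either of $d(x,y)$ and $d(f(x),f(y))$ gives a bound on the other. It is a \emph{coarse equivalence} if its image is also coarsely dense. A coarse equivalence between geodesic spaces is a quasiisometry, with constants depending only on the bounds involved. A space is \emph{coarsely connected} if, for some $s$, any two points are joined by an \emph{$s$-path}, that is, a finite sequence with steps of length at most $s$.

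A graph is \emph{coarsely homogeneous} if each vertex can be sent to each other vertex by a self-quasiisometry with uniform constants. It is \emph{non-amenable} if there is $C$ such that $|A|\le C|\delta A|$ for all finite subsets $A$. For Cayley graphs this is the usual notion, by F\o lner's criterion.

We use the basic theory of hyperbolic spaces freely \cite[Chapter III.H]{BH}, together with the next three results. A path $\beta$ is a \emph{$t$-detour} if some geodesic $\alpha$ with the same endpoints contains a point $p$ with $d(p,\beta)\ge t$.

\begin{theorem}[Bonk \cite{Bon}]\label{bonk}
A geodesic space is Gromov hyperbolic if the infimal length of a $t$-detour, divided by $t$, tends to infinity with $t$.
\end{theorem}

\begin{theorem}[Moore; see {\cite[Theorem 28.14]{Wil}}]\label{moore}
A compact connected metric space with more than one point is a circle if the complement of every pair of distinct points is disconnected.
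\end{theorem}

A metric $\rho$ on a circle has \emph{bounded turning} if there is $C$ such that any two points $\xi,\eta$ bound an arc of diameter at most $C\rho(\xi,\eta)$.

\begin{theorem}[Tukia--V\"ais\"al\"a, Bonk--Schramm]\label{quasicircle}
Let $Y$ be a hyperbolic graph of bounded valence in which the geodesic rays from some vertex form a coarsely dense set. If $\partial Y$, with a visual metric, is a circle of bounded turning, then $Y$ is quasiisometric to $\HH^2$.
\end{theorem}

Indeed, $\partial Y$ is doubling \cite[Theorem 9.2]{BS}, so it is power quasisymmetric to the round circle \cite[Theorem 4.9 and Corollary 3.12]{TV}. A power quasisymmetry between the boundaries of visual hyperbolic spaces yields a quasiisometry of the spaces \cite[Theorems 7.4 and 8.2]{BS}.

\subsection{Quasimorphisms and quasikernels}
A map $\phi\colon G\to\R$ is a \emph{quasimorphism} if its \emph{defect} $D=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$ is finite. It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$. A homogeneous quasimorphism is invariant under conjugation, and is Lipschitz when $G$ is finitely generated. Its defect is the supremum of its values on commutators, and is zero if $G$ is amenable \cite[Lemma 2.24 and Proposition 2.65]{Cal09}.

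\begin{convention}\label{standing}
Until the proof of Theorem~\ref{A}, the group $G$ is finitely generated and $\phi$ is a homogeneous quasimorphism on $G$ with $D>0$. We assume that $Q=\qker(\phi)$ is coarsely connected in the metric $d$. We fix a commutator $c$ with $0<\phi(c)\le D$ and a closest-point projection $\pi\colon G\to Q$.
\end{convention}

The set $Q$ contains $1$ and is invariant under inversion and conjugation. Given $g\in G$, there is $n$ with $|\phi(g)-n\phi(c)|\le D$, and then $gc^{-n}\in Q$. Thus
\begin{equation}\label{levels}
G=\bigcup_{n\in\Z}Qc^n,\qquad Qc^n=c^nQ,\qquad |\phi-n\phi(c)|\le 3D\ \text{ on }Qc^n.
\end{equation}
In particular, $\pi$ moves the points of any \emph{slab} $\{|\phi|\le R\}$ a bounded distance.

\begin{lemma}\label{graph}
There is a connected, coarsely homogeneous graph $X$ of bounded valence with vertex set $Q$ such that the identity $(Q,d)\to(X,d_X)$ is a coarse equivalence.
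\end{lemma}

\begin{proof}
Suppose that any two points of $Q$ are joined by an $s$-path in $Q$, and that $\pi$ moves points of the slab $\{|\phi|\le5D\}$ by at most $K$. Join distinct $x,y\in Q$ by an edge if $d(x,y)\le s+2K$. This graph $X$ has bounded valence, and $d\le(s+2K)d_X$.

For $x\in Q$ define $\lambda_x\colon Q\to Q$ by $\lambda_x(y)=\pi(xy)$. This map sends $1$ to $x$ and changes $d$-distances by at most $2K$, and $\lambda_x\lambda_{x^{-1}}$ moves points by at most $2K$. Given $x,y\in Q$, apply $\lambda_x$ to an $s$-path from $1$ to $\pi(x^{-1}y)$. The result is an edge path from $x$ to $y$ or to a neighbour of $y$. So $d_X(x,y)$ is bounded in terms of $x^{-1}y$, and hence in terms of $d(x,y)$. It follows that the $\lambda_x$ are uniform quasiisometries of $X$. Finally, $\lambda_y\lambda_{x^{-1}}$ sends $x$ to $y$.
\end{proof}

We fix this graph $X$. A bound on a distance in $Q$ may now be read in either metric.

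\subsection{Poincar\'e-duality groups}
A group $G$ is a \emph{$\PD^n$ group} if $\Z$ has a finite resolution by finitely generated projective $\Z G$-modules, and $H^i(G;\Z G)$ is infinite cyclic for $i=n$ and zero otherwise. Such a group is finitely generated, torsion-free and of cohomological dimension $n$ \cite[Chapter VIII]{Bro}. We assume neither orientability nor finite presentability. The following result is needed only when $D=0$.

\begin{theorem}\label{classical}
Let $\psi\colon G\to\Z$ be an epimorphism from a $\PD^3$ group, with finitely generated kernel. Then $G$ is the fundamental group of a bundle over $S^1$ whose fibre is a closed aspherical surface with fundamental group $\ker\psi$.
\end{theorem}

The kernel is a $\PD^2$ group by Hillman and Kochloukova \cite[Theorem 1.19]{Hil}, \cite{HiK}, hence a surface group \cite{EM,EL}, and automorphisms of surface groups are induced by diffeomorphisms. See \cite{BKK} for an account of the whole statement.

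\section{Separation in the group and in the quasikernel}\label{separation}

In this section $G$ is a $\PD^3$ group. We first show that $2$-cycles separate $G$, and then deduce that $1$-cycles separate $X$.

\begin{definition}\label{jordan}
Let $Y$ be a connected graph of bounded valence. A cycle $z$ in $P_r(Y)$ is \emph{$r$-Jordan} if there is a partition $Y=A_0\sqcup A_1$ into two possibly empty \emph{sides} such that
\begin{enumerate}
\item[(J1)] $\delta A_0$ lies in $N_r(z)$;
\item[(J2)] for $i=0,1$, the cycle $z$ bounds a chain of $P_r(Y)$ lying in $N_r(A_i\cup z)$.
\end{enumerate}
The graph $Y$ has the \emph{Jordan property} if there is $r$ such that every $1$-cycle of $Y$ is $r$-Jordan.
\end{definition}

\begin{proposition}\label{brouwer}
For each $s$ there is $r$ such that every $2$-cycle in $P_s(G)$ is $r$-Jordan.
\end{proposition}

\begin{proof}
As $G$ is torsion-free, it acts freely on its nonempty finite subsets. Extend the complex of finite integral chains of the Cayley graph to a resolution of $\Z$ of length $3$ by finitely generated projective modules, and reduce it mod $2$. This gives a projective resolution $L_\bullet$ of $\F$ over $\F G$. Put
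\[
L'_j=\Hom_{\F G}(L_{3-j},\F G),
\]
regarded as a left module by means of $g\mapsto g^{-1}$. This is the mod $2$ reduction of a complex of free abelian groups whose only homology is $H^3(G;\Z G)\cong\Z$, in degree $0$. So $L'_\bullet$ is also a projective resolution of the trivial module $\F$. The elements of $L'_3$ and $L'_2$ are the finite sets of vertices and of edges of the Cayley graph, and the differential between them is $\delta$.

To pass to infinite chains, apply $\F^G\otimes_{\F G}-$, where $\F^G$ is the bimodule of arbitrary formal sums of group elements. There is a natural isomorphism $\F^G\otimes_{\F G}L'_j\cong\Hom_\F(L_{3-j},\F)$, as one sees for free modules and then for their summands. Since $L_\bullet$ is exact in degree $1$, every cycle in $\F^G\otimes_{\F G}L'_2$ therefore has the form $\delta W$ with $W\subseteq G$.

The finite chains of the full simplex on $G$ form a third resolution $C_\bullet$ of $\F$. Hence there are equivariant chain maps $\mu\colon C_\bullet\to L'_\bullet$ and $\nu\colon L'_\bullet\to C_\bullet$, and an equivariant homotopy $h$, with
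\[
\id+\nu\mu=\partial h+h\partial .
\]
Now $L'_\bullet$ is finitely generated and $P_s(G)$ has finitely many orbits of simplices. So for large $r\geq s$ the following hold. The images of $\nu$, and of the restriction of $h$ to $P_s(G)$, consist of chains of $P_r(G)$. The maps $\mu$ and $h$ send each triangle of $P_s(G)$ into its $r$-neighbourhood, and $\nu$ sends each vertex $g\in L'_3$ into $N_r(g)$. On applying $\F^G\otimes_{\F G}-$, these statements and the homotopy formula extend to infinite chains of $P_s(G)$.

Let $z$ be a $2$-cycle in $P_s(G)$. Then $\mu z=\delta W_0=\delta W_1$ for some partition $G=W_0\sqcup W_1$, which gives (J1). Moreover
\[
z=\nu\mu z+\partial hz=\partial(\nu W_i+hz),
\]
which gives (J2).
\end{proof}

We next sweep a cycle of $X$ upwards and downwards.

\begin{lemma}\label{cylinder}
There are $s$ and $K$ such that every $1$-cycle $\gamma$ of $X$ bounds $2$-chains $S^+$ and $S^-$ in $P_s(G)$, all of whose vertices $g\in S^\pm$ satisfy
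\[
\pm\phi(g)\ge-3D\qquad\text{and}\qquad d(g,\gamma)\le K(|\phi(g)|+1).
\]
\end{lemma}

\begin{proof}
Let $X_n$ be the left translate of the graph $X$ by $c^n$; its vertex set is $c^nQ=Qc^n$. If $e=\{x,y\}$ is an edge of $X_n$, then $xc$ and $yc$ are vertices of $X_{n+1}$ with $d(xc,yc)\le d(x,y)+2|c|$. By Lemma~\ref{graph} they are joined in $X_{n+1}$ by a path $e'$ whose length is bounded independently of $e$ and $n$. The cycle
\[
e+\{x,xc\}+e'+\{y,yc\}
\]
bounds a $2$-chain $\square_e$ in the simplex spanned by the vertices of $e$ and $e'$. This simplex lies in $P_s(G)$ for some uniform $s$.

Put $\gamma_0=\gamma$, and define inductively
\[
\gamma_{n+1}=\sum_{e\in\gamma_n}e',\qquad S_n=\sum_{e\in\gamma_n}\square_e .
\]
These sums are locally finite. Each vertex meets an even number of edges of $\gamma_n$, so $\gamma_{n+1}$ is a cycle of $X_{n+1}$ and $\partial S_n=\gamma_n+\gamma_{n+1}$. The chain $S_n$ lies in $Qc^n\cup Qc^{n+1}$, where $\phi\ge n\phi(c)-3D$, and its vertices are within a fixed multiple of $n+1$ from $\gamma$. Hence $S^+=\sum_{n\ge0}S_n$ is a well-defined chain with the required properties. For $S^-$, use $c^{-1}$ in place of $c$.
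\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\gamma$ be a $1$-cycle of $X$. Throughout, \emph{near} means within a distance bounded independently of $\gamma$. Apply Proposition~\ref{brouwer} to the $2$-cycle $S=S^++S^-$ given by Lemma~\ref{cylinder}. Call its sides $W_0$ and $W_1$, and put $A_i=W_i\cap Q$. We observe that
\begin{equation}\label{near}
\text{a point of $Q$ near $S$, or near both $W_0$ and $W_1$, is near $\gamma$.}
\end{equation}
Indeed, a point near both sides is near $\delta W_0$, hence near $S$. A vertex of $S$ near $Q$ has bounded $|\phi|$, so it is near $\gamma$ by Lemma~\ref{cylinder}. Condition (J1) for $\gamma$ follows at once from \eqref{near}.

For (J2), fix $i$ and let $B$ be a $3$-chain near $W_i\cup S$, with uniformly bounded simplices, such that $\partial B=S$. Write $B=B^++B^-$, where $B^+$ consists of the simplices with $\phi\ge0$ at every vertex. Since $S^++S^-=\partial B^++\partial B^-$, we may define
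\[
\sigma=S^++\partial B^+=S^-+\partial B^-.
\]
Then $\partial\sigma=\gamma$. The first expression bounds $\phi$ from below on $\sigma$, and the second bounds it from above. So $\sigma$ lies in a slab independent of $\gamma$, and $\pi$ moves its vertices a bounded distance. Thus $\pi(\sigma)$ is a chain in $P_r(X)$, for a uniform $r$, with boundary $\pi(\gamma)=\gamma$. Each of its vertices is near $W_i\cup S$, so by \eqref{near} it lies in $A_i$ or is near $\gamma$.
\end{proof}

\section{From the Jordan property to the hyperbolic plane}\label{plane}

Throughout this section $Y$ is a graph as in Theorem~\ref{C}, with metric $d$, and $r$ is the constant in its Jordan property. Being non-amenable, $Y$ is infinite. We say that a subset $H\subseteq Y$ \emph{cuts} a simplex if the simplex has vertices both in $H$ and outside $H$.

\begin{lemma}\label{parity}
Let $\tau$ be a $2$-chain in $P_r(Y)$ and let $H\subseteq Y$.
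\begin{enumerate}
\item If $H$ cuts a finite, odd number of edges of $\partial\tau$, then it cuts infinitely many triangles of $\tau$.
\item If $\tau$ is finite, then each cut edge of $\partial\tau$ is joined to another one by a sequence of distinct cut triangles of $\tau$, in which consecutive triangles share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
A cut triangle has exactly two cut edges. We may therefore form a graph whose vertices are the cut edges of $P_r(Y)$ and whose edges are the cut triangles of $\tau$. Its vertices of odd valence are precisely the cut edges of $\partial\tau$. Both claims follow, because a graph with finitely many edges has an even number of such vertices in each component.
\end{proof}

\begin{lemma}\label{oneend}
If $H\subseteq Y$ and $\delta H$ is finite, then $H$ or its complement is finite.
\end{lemma}

\begin{proof}
Suppose that both are infinite. Deleting the edges of $\delta H$ leaves finitely many components, so there is an infinite simple path in $H$ and another in its complement. Together with a path joining their initial vertices, they sum to a $1$-cycle containing an odd number of edges of $\delta H$. By (J2) this cycle bounds a chain $\tau$ in $P_r(Y)$, and by Lemma~\ref{parity}(1) infinitely many triangles of $\tau$ are cut. But every cut triangle lies in the finite set $N_r(\delta H)$.
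\end{proof}

\begin{proposition}\label{hyperbolic}
The graph $Y$ is Gromov hyperbolic.
\end{proposition}

\begin{proof}
Let $\beta$ be a $t$-detour with $t$ large, and let $\alpha$ and $p$ be as in the definition. At the cost of changing $t$ and the length $|\beta|$ by bounded amounts, we may assume that $t$ is an integer, $p$ is a vertex, and $\alpha$ and $\beta$ are edge paths. The cycle $\gamma=\alpha+\beta$ has at most $2|\beta|$ edges; let $A_0$ and $A_1$ be its sides. By (J1), $|\delta A_0|$ is at most a fixed multiple of $|\beta|$. By Lemma~\ref{oneend} one side is finite, and by non-amenability its size is also at most a fixed multiple of $|\beta|$. So (J2) provides a chain $\tau$ with
\[
\partial\tau=\gamma\qquad\text{and}\qquad|\tau|\le C|\beta|,
\]
where $C$ depends only on $Y$.

We now bound $|\tau|$ from below. Let $x$ be the initial vertex of $\alpha$. There are at least $t$ vertices $v$ of $\alpha$ with $d(v,p)\le t/2$, and each satisfies $d(v,\beta)\ge t/2$. For such a $v$, let $H_v$ be the closed ball of radius $d(x,v)$ about $x$. This ball cuts exactly one edge of $\alpha$. That edge contains $v$, so it is not on $\beta$ and belongs to $\gamma$. By Lemma~\ref{parity}(2) it is joined to an edge of $\beta$ by cut triangles of $\tau$. Hence $H_v$ cuts at least $t/(2r)$ triangles of $\tau$. A triangle has diameter at most $r$, so it is cut by at most $r$ of the balls $H_v$. Therefore
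\[
\frac{t^2}{2r^2}\le|\tau|\le C|\beta|,
\]
and Theorem~\ref{bonk} applies.
\end{proof}

Fix a base vertex $o$ and a visual metric $\rho$ on $\partial Y$. Thus $\rho(\xi,\eta)$ is comparable to $e^{-\epsilon(\xi|\eta)}$, where $(\xi|\eta)$ is the Gromov product at $o$. The space $\overline Y=Y\cup\partial Y$ is compact and metrisable.

\begin{lemma}\label{visual}
The geodesic rays from $o$ form a coarsely dense set, and $\partial Y$ has at least two points.
\end{lemma}

\begin{proof}
Let $v$ be a vertex. Take longer and longer geodesic segments, and move their midpoints to $v$ by uniform quasiisometries. By the Morse lemma and local finiteness, we obtain in the limit a bi-infinite geodesic passing uniformly close to $v$. This geodesic lies uniformly close to the two rays joining $o$ to its endpoints.
\end{proof}

\begin{proposition}\label{circle}
The boundary $(\partial Y,\rho)$ is a circle of bounded turning.
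\end{proposition}

\begin{proof}
Let $\xi\ne\eta$ be points of $\partial Y$ and let $\ell$ be a geodesic joining them. Then $\ell$ is a $1$-cycle; let $A_0$ and $A_1$ be its sides. Define $Z_i$ to be the set of points of $\partial Y\setminus\{\xi,\eta\}$ in the closure of $A_i$. The sets $Z_0$ and $Z_1$ cover $\partial Y\setminus\{\xi,\eta\}$ and are closed in it.

They are also disjoint. For suppose that $a_n\in A_0$ and $b_n\in A_1$ both converge to $\zeta\in\partial Y$. Then the geodesics $[a_n,b_n]$ converge to $\zeta$ as well. Each of them meets $N_r(\ell)$ by (J1), so $\zeta\in\{\xi,\eta\}$.

We claim that every continuous function $u\colon\partial Y\to\R$ with $u(\xi)<0<u(\eta)$ has a zero in each $Z_i$. Extend $u$ continuously to $\overline Y$, and let $H$ be the set of vertices where $u<0$. It cuts a finite, odd number of edges of $\ell$. By (J2) and Lemma~\ref{parity}(1), it cuts infinitely many triangles lying in $N_r(A_i\cup\ell)$. These accumulate at a point $\zeta\in\partial Y$ with $u(\zeta)=0$. So $\zeta$ is neither $\xi$ nor $\eta$, and it follows that $\zeta\in Z_i$.

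The claim shows that $Z_0$ and $Z_1$ are nonempty. As $\xi$ and $\eta$ were arbitrary, it also shows that $\partial Y$ is connected. By Theorem~\ref{moore}, $\partial Y$ is a circle, and $Z_0$ and $Z_1$ are the two open arcs between $\xi$ and $\eta$.

Say that $o\in A_0$, and let $\zeta\in Z_1$. A geodesic ray from $o$ to $\zeta$ eventually lies in $A_1$, so it contains a vertex $w\in N_r(\ell)$. This vertex is uniformly close to a ray from $o$ to $\xi$ or to $\eta$. Hence, up to uniform additive errors,
\[
\max\{(\zeta|\xi),(\zeta|\eta)\}\ \ge\ d(o,w)\ \ge\ d(o,\ell)\ \ge\ (\xi|\eta).
\]
Thus every point of the arc $Z_1$ is within a fixed multiple of $\rho(\xi,\eta)$ from one of its endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Proposition~\ref{hyperbolic}, Lemma~\ref{visual} and Proposition~\ref{circle} verify the hypotheses of Theorem~\ref{quasicircle}.
\end{proof}

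\section{Amenability and the quasikernel}\label{amenability}

To apply Theorem~\ref{C} to $X$ we need one more fact, which does not involve duality.

\begin{proposition}\label{nonamenable}
The graph $X$ is non-amenable.
\end{proposition}

\begin{proof}
By \eqref{levels} and the Lipschitz property of $\phi$, there is $m$ such that $|n-n'|<m$ whenever $d(Qc^n,Qc^{n'})\le1$. For a finite nonempty set $A\subseteq Q$ and $N\ge1$, put $A'=\bigcup_{n=1}^NAc^n$. Each element of $G$ lies in at most $m$ of the sets $Qc^n$, so $|A'|\ge N|A|/m$.

Suppose that $ac^n$, with $a\in A$ and $1\le n\le N$, is adjacent in $G$ to a point $xc^{n'}\notin A'$, where $x\in Q$. If $n'\notin[1,N]$, then $n$ takes one of at most $2m$ values. Otherwise $x\notin A$ and $d(a,x)\le2N|c|+1$, so the distance in $X$ from $a$ to $\delta A$ is bounded in terms of $N$. Hence the proportion of points of $A'$ with a neighbour outside $A'$ is at most
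\[
\frac{2m^2}{N}+C_N\frac{|\delta A|}{|A|},
\]
where $\delta A$ is taken in $X$ and $C_N$ does not depend on $A$. If $X$ were amenable, we could make this arbitrarily small by choosing first $N$ and then $A$. Then $G$ would be amenable, contradicting $D>0$.
\end{proof}

\section{Constructing a Riemannian model of bounded geometry}\label{manifold}

Conjugation by $c$ serves as a monodromy for $Q$. We smooth it and take the cyclic cover of its mapping torus. Let $\g_0$ be the metric of $\HH^2$, and fix $o\in\HH^2$. Spaces of diffeomorphisms and of Riemannian metrics carry the topology of smooth convergence on compact sets.

\begin{lemma}\label{smoothing}
Every self-quasiisometry $q$ of $\HH^2$ is at bounded distance from a diffeomorphism $F$ such that the metrics $b^*F^*\g_0$, for $b\in\mathrm{Isom}^+(\HH^2)$, lie in a compact set of Riemannian metrics. In particular, $F$ is bi-Lipschitz.
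\end{lemma}

\begin{proof}
Douady and Earle \cite[Theorem 1 and Proposition 2]{DE} construct a map $E\colon\mathrm{Homeo}^+(S^1)\to\mathrm{Diff}(\HH^2)$ which is continuous for the uniform topology on the source, and which satisfies $E(afb)=aE(f)b$ for $a,b\in\mathrm{Isom}^+(\HH^2)$. After composing $q$ with a reflection, we may assume that its boundary map $\partial q$ preserves orientation. Put $F=E(\partial q)$.

For each $b$ choose $a\in\mathrm{Isom}^+(\HH^2)$ with $aqb(o)=o$. The maps $aqb$ are uniform quasiisometries fixing $o$, so their boundary maps and the inverses of these are uniformly H\"older. By the Arzel\`a--Ascoli theorem, the boundary maps lie in a compact subset of $\mathrm{Homeo}^+(S^1)$. Hence the maps $aFb$ lie in a compact set of diffeomorphisms. The lemma follows, since
\[
b^*F^*\g_0=(aFb)^*\g_0\qquad\text{and}\qquad d(Fb(o),qb(o))=d(aFb(o),o).\qedhere
\]
\end{proof}

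\begin{proposition}\label{model}
If there is a coarse equivalence $\theta\colon Q\to\HH^2$, then $G$ is quasiisometric to $\R^3$ with a Riemannian metric of bounded geometry.
\end{proposition}

\begin{proof}
The bijection $f(x)=c^{-1}xc$ of $Q$ changes distances by at most $2|c|$, so $\theta$ transports it to a quasiisometry of $\HH^2$. Lemma~\ref{smoothing} gives a diffeomorphism $F$ with $F\theta$ at bounded distance from $\theta f$. Let $M=\HH^2\times\R$ and $T(y,t)=(F^{-1}(y),t+1)$. Choose a smooth function $\chi\colon\R\to[0,1]$ equal to $0$ for $t\le1/3$ and to $1$ for $t\ge2/3$. The metric
\[
\g=dt^2+(1-\chi(t))\,\g_0+\chi(t)\,F^*\g_0\qquad\text{on }\HH^2\times[-1/3,4/3]
\]
extends uniquely to a $T$-invariant metric on $M$, because $T$ maps the part $|t|\le1/3$ isometrically onto the part $|t-1|\le1/3$.

Every point of $M$ is the centre of a chart
\[
N_1(o)\times(-1/3,1/3)\to M,\qquad(y,t)\mapsto T^n(b(y),t+u),
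\]
with $n\in\Z$, $u\in[0,1]$ and $b\in\mathrm{Isom}^+(\HH^2)$. By Lemma~\ref{smoothing}, the pullbacks of $\g$ under these charts lie in a compact set of Riemannian metrics. So the curvature at the centres is uniformly bounded, and the exponential maps at the centres are defined, and are embeddings, on balls of a uniform radius. Thus $M$ is complete and has bounded geometry.

It remains to compare $M$ with $G$. Put $\iota(x)=(\theta(x),0)$ for $x\in Q$. A path of length $R$ starting at level $t=0$ stays in the region $|t|\le R$, where $\g$ is bi-Lipschitz to $dt^2+\g_0$. Hence $\iota$ is a coarse embedding. For each fixed $k\in\Z$, the map $F^{-k}\theta$ is at bounded distance from $\theta f^{-k}$. Writing $\approx_k$ for equality up to a distance bounded in terms of $k$, we therefore have
\begin{equation}\label{shift}
c^kx\approx_kf^{-k}(x)\qquad\text{and}\qquad T^k\iota(x)\approx_k\iota(f^{-k}(x)).
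\end{equation}

Let $x,x'\in Q$ and $n,k\in\Z$, and compare
\[
d(c^nx,c^{n+k}x')=d(x,c^kx')\quad\text{with}\quad d_M(T^n\iota(x),T^{n+k}\iota(x'))=d_M(\iota(x),T^k\iota(x')).
\]
A bound on either distance bounds $|k|$, by means of $\phi$ in the first case and $t$ in the second. By \eqref{shift} and the fact that $\iota$ is a coarse embedding, it then bounds the other distance. Using \eqref{levels}, write each element of $G$ in some way as $c^nx$, and send it to $T^n\iota(x)$. We have shown that this map is a coarse embedding, and that it depends on the choices only up to a bounded distance. Its image is coarsely dense because $\bigcup_nT^n\iota(Q)$ is. As $M$ and the Cayley graph are geodesic, the map is a quasiisometry.
\end{proof}

We can now prove the main theorem, dropping the assumption $D>0$.

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $D>0$. The graph $X$ of Lemma~\ref{graph} has the Jordan property by Theorem~\ref{B}, and is non-amenable by Proposition~\ref{nonamenable}. By Theorem~\ref{C} it is quasiisometric to $\HH^2$, so $\qker(\phi)$ is coarsely equivalent to $\HH^2$. Proposition~\ref{model} supplies the Riemannian metric.

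Suppose now that $D=0$. Then $\phi$ is a homomorphism, and $\qker(\phi)=\ker\phi$ is finitely generated because it is coarsely connected. We have $\phi(G)\cong\Z^k$ with $k\ge1$. Composing $\phi$ with a coordinate projection gives an epimorphism $\psi\colon G\to\Z$, whose kernel is finitely generated since $\ker\psi/\ker\phi\cong\Z^{k-1}$. By Theorem~\ref{classical}, $G$ is the fundamental group of a bundle over $S^1$ with fibre a closed aspherical surface $\Sigma$, and $\pi_1(\Sigma)=\ker\psi$. The universal cover of this bundle is $\R^3$, and any lifted metric has bounded geometry and is quasiisometric to $G$.

If $\Sigma$ is not a torus or a Klein bottle, it is hyperbolic. Then $\pi_1(\Sigma)$ is non-abelian, and its finitely generated normal subgroups of infinite index are trivial. This forces $k=1$, so $\qker(\phi)=\pi_1(\Sigma)$ is coarsely equivalent to $\HH^2$.

In all cases $G$ is quasiisometric to a simply connected geodesic space. It is therefore coarsely simply connected, and so finitely presented \cite[Sections 6.A, 6.B and 8.A]{CH}.
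\end{proof}

\end{document}
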